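# The Crawler with Indifferences: Random Endowments and Random Priority when Preferences Are Single-peaked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Hosseini (2022) prove that, for strict single-peaked preferences, the crawler applied to uniformly random endowments is the random priority rule. We remove the strictness assumption and identify what drives the equivalence. (i) An efficient, individually rational, and strategy-proof extension of the crawler to arbitrary indifferences is, from random endowments, welfare-equivalent to the random priority rule. (ii) The same holds for every efficient and anonymous rule satisfying an invariance property, when preferences are single-peaked on any connected graph. This follows from a characterization of the random priority rule. It also extends the equivalence between Top Trading Cycles and random priority to all weak preferences. (iii) Efficiency, anonymity, individual rationality, and strategy-proofness do not imply the equivalence, even for strict single-peaked preferences and even for individual assignment probabilities.

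## 1 Introduction

Suppose that each of $n$ agents owns one indivisible object, and that objects can be exchanged but money cannot, as in the housing market of Shapley and Scarf (1974). On the domain of all strict preferences, Top Trading Cycles (TTC) is the only efficient, individually rational, and strategy-proof rule (Ma, 1994). When the objects lie on a line and preferences are single-peaked, the "crawler" of Bade (2019) also has these properties. It scans the agents from left to right until it finds one who does not wish to move right. That agent takes her favorite object, and the agents she passes each move one place to the right.

If the objects have no owners, we can draw endowments by lottery and then trade. We can also draw an order of the agents and let them choose in turn, which is the "random priority rule". When trade follows TTC, the two procedures give the same lottery (Knuth, 1996; Abdulkadiroğlu and Sönmez, 1998). Tamura and Hosseini (2022, Theorem 3) show that they also do when trade follows the crawler.

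Both results exclude indifferences. Yet a household may be equally happy with any unit in a range of sizes, and different households will have different ranges. Breaking such ties in advance does not reduce the problem to the strict case, because it destroys efficiency (Example 1).

Our first result is that the equivalence survives every indifference compatible with single-peakedness. The crawler from random endowments and the random priority rule induce the same joint distribution of the agents' welfare (Theorem 1).

Our second result explains why. Say that a rule is "contour invariant" if nobody's welfare changes when an agent rearranges the objects she ranks above her assignment, or those she ranks below it. In welfare terms, the random priority rule is the only ex post efficient and contour invariant probabilistic rule that treats equals equally (Theorem 2). This holds for weak preferences that are single-peaked on any connected graph, which covers lines, trees, circles, and the unrestricted domain. In particular, the equivalence for TTC extends to all weak preferences (Corollary 2).

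One might hope that the three properties shared by TTC and the crawler already force the equivalence. Our third result is that they do not (Theorem 3).

Earlier generalizations of the equivalence for TTC include Pathak and Sethuraman (2011), Carroll (2014), Bade (2020), and Basteck (2025). They assume strict preferences over objects, or over types of objects. We compare them with our results in Section 4.1.

Section 2 presents the model, the crawler with indifferences, and the first result. Sections 3 and 4 present the second and third results, and Section 5 concludes. The appendices contain the proofs.

## 2 Model

Let $N=\{1,\dots,n\}$ be the set of agents and $O=\{1,\dots,n\}$ the set of objects. An **allocation** $x$ gives each agent $i$ a different object $x_i$. Let $\mathcal X$ be the set of allocations. Agent $i$ has a complete and transitive preference $R_i$ over $O$, with strict part $P_i$. Her **upper contour sets** are the sets $\{o':o'\,R_i\,o\}$ for $o\in O$.

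Let $G$ be a connected graph on $O$. A set of objects is **connected** if it induces a connected subgraph. A preference is **single-peaked on $G$** if all of its upper contour sets are connected. Let $\mathcal R_G$ be the set of these preferences. Two cases matter most.

- If $G$ is the line $1,2,\dots,n$, upper contour sets are intervals, and we simply say **single-peaked**. Ties may occur at the top, on one side of the top, or across the two sides.
- If $G$ is complete, $\mathcal R_G$ contains all weak preferences.

The **rung** of object $o$ at $R_i$ is the pair $(A,B)$, where $A=\{o':o'\,P_i\,o\}$ and $B=\{o':o'\,R_i\,o\}$. Thus $B\setminus A$ is the indifference class of $o$. The **outcome** of allocation $x$ at profile $R$ is the list $s=(s_i)_{i\in N}$, where $s_i$ is the rung of $x_i$ at $R_i$. Two allocations have the same outcome at $R$ exactly when all agents are indifferent between them.

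A **rule** $\varphi$ selects an allocation $\varphi(R,\omega)$ for each preference profile $R\in\mathcal R_G^N$ and each endowment profile $\omega\in\mathcal X$. The following properties are required to hold for all $(R,\omega)$, all $i\in N$, and all $R_i'\in\mathcal R_G$.

**Efficiency:** No allocation is at least as good as $\varphi(R,\omega)$ for all agents and better for some agent.

**Individual rationality:** $\varphi_i(R,\omega)\,R_i\,\omega_i$.

**Strategy-proofness:** $\varphi_i(R,\omega)\,R_i\,\varphi_i((R_i',R_{-i}),\omega)$.

**Anonymity:** If two agents exchange both their preferences and their endowments, their assignments are exchanged and the other assignments do not change.

**Contour invariance:** If the rung of $\varphi_i(R,\omega)$ at $R_i$ is also a rung of $R_i'$, then the outcome of $\varphi((R_i',R_{-i}),\omega)$ at $(R_i',R_{-i})$ equals the outcome of $\varphi(R,\omega)$ at $R$.

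Under the hypothesis of the last property, strategy-proofness already keeps agent $i$ in the same indifference class. So a strategy-proof rule is contour invariant if no agent can affect the welfare of others without changing the indifference class she receives. For strict preferences, this is the usual non-bossiness.

### 2.1 The crawler

Let $G$ be the line. At each step, each remaining agent holds one remaining object. Initially, she holds her endowment. Her **best objects** are those she most prefers among the remaining ones. They are consecutive among the remaining objects.

A group of remaining agents is **self-contained** if each member holds one of her best objects and all of her best objects are held by members. An intersection of self-contained groups is self-contained.

**Crawler, $CR$:** Repeat the following step until nobody remains.

1. *Screening.* The **pivot** is the leftmost agent who has no best object to the right of her holding. The rightmost agent always meets this condition, so a pivot exists.
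2. *Crawling.* The pivot moves to her leftmost best object. Each agent whose holding is weakly to the right of this object, and strictly to the left of the pivot's former holding, moves to the next remaining object on the right.
3. *Departure.* If the pivot now belongs to a self-contained group, the smallest such group leaves with its holdings.

With strict preferences, the pivot takes her unique best object and leaves alone, so this is the original crawler.

Screening and crawling are due to Bade (2019), who also extends her rule to indifferences. The departure condition is that of Alcalde-Unzu and Molis (2011) and Jaramillo and Manjunath (2012). We do not claim that our procedure coincides with Bade's extension, so we prove all the properties that we use.

**Proposition 1.** *The procedure terminates. The crawler is efficient, individually rational, strategy-proof, anonymous, and contour invariant.*

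### 2.2 The first result: Equivalence between the crawler from random endowments and the random priority rule

Given an order $f$ of the agents, the **sequential priority rule** $SP^f$ starts from $\mathcal X$ and lets each agent in turn keep only those surviving allocations that she most prefers (Svensson, 1994). All allocations that survive to the end have the same outcome, and any one of them is selected.

A **probabilistic rule** selects a lottery over allocations for each preference profile. The **random priority rule**, $RP$, applies $SP^f$ with $f$ uniformly distributed. Given a rule $\varphi$, the probabilistic rule **$\varphi$ from random endowments** applies $\varphi$ with $\omega$ uniformly distributed.

Two probabilistic rules are **welfare-equivalent** if they induce the same distribution over outcomes at each profile. At a strict profile, this means that they select the same lottery.

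**Theorem 1.** *On the single-peaked domain with indifferences, the crawler from random endowments is welfare-equivalent to the random priority rule. That is, for each profile $R$ and each outcome $s$,*
$$\big|\{\omega: CR(R,\omega)\text{ has outcome }s\}\big|=\big|\{f: SP^f(R)\text{ has outcome }s\}\big|.$$

Theorem 3 of Tamura and Hosseini (2022) is the case in which $R$ is strict. Theorem 1 also covers problems with more objects than agents: add agents who are indifferent among all objects.

**Example 1.** *Illustrating the crawler and Theorem 1.* Let $n=3$ and
$$R_1:\{1,2\},\,3\qquad R_2:1,\,2,\,3\qquad R_3:2,\,1,\,3,$$
where braces denote a tie. Let $\omega=(1,2,3)$. Agent 1 has a best object on her right, so agent 2 is the pivot. Agent 2 moves to object 1 and leaves, while agent 1 crawls to object 2. The final allocation is $(2,1,3)$.

For each endowment profile, the owner of object 3 keeps it and the other two agents receive top objects. For each priority order, the last agent receives object 3 and the other two receive top objects. So the two distributions over outcomes agree.

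Now break agent 1's tie in advance. If it is broken in favor of object 1, nobody trades from $(1,2,3)$. If it is broken in favor of object 2, nobody trades from $(2,3,1)$. Both allocations are inefficient at $R$.

## 3 The second result: A characterization of the random priority rule

Given a probabilistic rule, let $q(s\mid R)$ be the probability of outcome $s$ at profile $R$.

**Ex post efficiency:** Only efficient allocations have positive probability.

**Equal treatment of equals:** If $R_i=R_j$, exchanging $s_i$ and $s_j$ does not change $q(s\mid R)$.

**Contour invariance:** If each $s_i$ is a rung of both $R_i$ and $R_i'$, then $q(s\mid R)=q(s\mid R')$.

**Theorem 2.** *Let $G$ be any connected graph. A probabilistic rule on $\mathcal R_G^N$ satisfies ex post efficiency, equal treatment of equals, and contour invariance if and only if it is welfare-equivalent to the random priority rule. The same is true on the subdomain of strict preferences in $\mathcal R_G$.*

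The proof gives rapidly increasing weights to rungs. Among the outcomes on which a rule disagrees with $RP$, we choose one with as few ties as possible and then with maximal weight. We construct a profile at which this outcome has minimal weight among the outcomes with the same ties. At that profile, all disagreements with $RP$ must have the same sign, which is impossible.

Let $\varphi$ be an efficient, anonymous, and contour invariant rule. Then $\varphi$ from random endowments is ex post efficient. It treats equals equally, because exchanging the endowments of two agents with the same preference exchanges their assignments. It is contour invariant, as we see by fixing $\omega$ and changing preferences one agent at a time. Hence:

**Corollary 1.** *On each domain of Theorem 2, every efficient, anonymous, and contour invariant rule is, from random endowments, welfare-equivalent to the random priority rule.*

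Theorem 1 follows from Proposition 1 and Corollary 1. Appendix C verifies the hypotheses of Corollary 1 for a version of TTC, which gives the following result.

**Corollary 2.** *On the domain of all weak preferences, there is an efficient, individually rational, and strategy-proof rule that coincides with TTC at strict profiles and is, from random endowments, welfare-equivalent to the random priority rule.*

## 4 The third result: Efficiency, individual rationality, and strategy-proofness do not suffice

On the domain of all strict preferences, these three properties single out TTC and therefore imply the equivalence. On the strict single-peaked domain, both TTC and the crawler satisfy the equivalence. It is natural to conjecture that every anonymous rule with the three properties does so. The conjecture is false.

**Theorem 3.** *Let $n\ge 8$. On the strict single-peaked domain, there is an efficient, individually rational, strategy-proof, and anonymous rule that, from random endowments, differs from the random priority rule. At some profile, the probability that some agent receives some object exceeds its value under $RP$ by $24/n!$.*

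By Corollary 1, adding non-bossiness to the four properties restores the equivalence.

### 4.1 Discussion

Bade (2020) shows that permuting roles at random in any efficient, strategy-proof, and non-bossy rule on the domain of all strict preferences yields $RP$. Basteck (2025) strengthens this result by characterizing $RP$ through ex post efficiency, equal treatment of equals, and "pairwise responsiveness". On his domain, pairwise responsiveness amounts to contour invariance.

Basteck's theorem is the closest result to Theorem 2. We borrow its general plan, which is to move a disagreement with $RP$ to a profile where equal treatment rules it out. His model allows identical copies of an object, but not indifferences that vary across agents. His proof also uses the freedom to move an object to the bottom of a ranking, which single-peakedness removes. Our weights and prices overcome both restrictions.

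Pycia and Troyan (2026) and Miyashita, Nakamura, and Okamoto (2026) characterize $RP$ through obvious strategy-proofness, again on the domain of all strict preferences. We know of no earlier equivalence between trading from random endowments and $RP$ that allows agent-specific indifferences.

Basteck and Ehlers (2025) construct probabilistic rules that are ex post efficient and strategy-proof, treat equals equally, and have assignment probabilities different from those of $RP$. See also Ben Zaquen and Holzman (2026). Theorem 3 obtains such a difference from a single deterministic and individually rational rule, which is impossible on the domain of all strict preferences.

## 5 Conclusion

The equivalence between the crawler from random endowments and the random priority rule does not depend on strict preferences, on the line, or on the details of the crawler. Efficiency, anonymity, and contour invariance imply it on every connected graph, with arbitrary indifferences. Individual rationality and strategy-proofness cannot replace contour invariance. We have not determined whether eight is the smallest number of agents for which this replacement fails.

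## Appendix A. Proof of Proposition 1

**Fact 1.** *No agent ever moves to an object that is worse according to her report.*

This is clear for the pivot. An agent who crawls has a best object to the right of her holding. Her new holding lies between the two, and her upper contour sets are intervals.

Fact 1 gives individual rationality. Anonymity holds because the procedure does not use the agents' names.

**Claim 1.** *The procedure terminates.*

*Proof.* Suppose that from some step on nobody leaves, so that best objects no longer change. Let $M$ be the set of agents who are the pivot infinitely often. An agent who is not the pivot can only move right. So, after finitely many further steps, all pivots belong to $M$, each member of $M$ has been the pivot again, and no agent outside $M$ moves.

From then on, by Fact 1, each member of $M$ holds a best object. When she is the pivot, she therefore moves from her rightmost best object to her leftmost one. Every other holder of one of her best objects crawls, and so belongs to $M$. The set of objects held by $M$ no longer changes, so $M$ is self-contained. Then the next pivot leaves, a contradiction. ∎

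**Claim 2.** *The crawler is efficient.*

*Proof.* Let $y$ be an allocation that all agents find at least as good as $CR(R,\omega)$. The members of the first group to leave receive best objects under $y$. So they occupy the objects with which the group leaves, and none of them is better off. Remove this group and its objects, and repeat the argument. ∎

**Claim 3.** *The crawler is strategy-proof and contour invariant.*

*Proof.* Let $(A,B)$ be the rung of $CR_i(R,\omega)$ at $R_i$. Call a step of the truthful run *early* if agent $i$ and some object of $A$ remain when it starts.

By Fact 1, agent $i$ never holds an object of $A$. During an early step, her best objects belong to the interval $A$, which lies entirely on one side of her holding. So she is not the pivot, and she belongs to no self-contained group. In particular, she remains until all of $A$ is gone.

Consider a second run in which she reports $R_i'$. Suppose that the runs are in the same state at the start of an early step. Let $j$ be the pivot of the truthful run. If $j$ is to the left of $i$, then $j$ is also the pivot of the second run. Otherwise, $A$ is to the right of $i$'s holding, and the pivot of the second run is $i$ or $j$.

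*Case 1: Agent $i$ is the pivot of the second run.* Her reported best objects are weakly to the left of her holding. By Fact 1, she ends with one of them, so she ends outside $A$.

*Case 2: Agent $j$ is the pivot of both runs.* The holdings after crawling agree. The self-contained groups that exclude $i$ are the same in both runs. So either $i$ leaves in the second run with her holding, which is outside $A$, or the runs are again in the same state.

By induction, either agent $i$ ends outside $A$ in one of these ways, or all of $A$ leaves without her in the second run too. This proves strategy-proofness.

Now suppose that $(A,B)$ is also a rung of $R_i'$. During early steps her reported best objects lie in $A$. So she is screened in the same way in both runs and belongs to no self-contained group, and the runs agree. At each later step until she leaves, her eventual assignment in $B\setminus A$ remains. So, under both reports, her best objects are the remaining objects of $B$. The two runs are therefore identical. ∎

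## Appendix B. Proof of Theorem 2

### The random priority rule has the three properties

Each $SP^f$ is efficient. Exchanging the positions in $f$ of two agents with the same preference exchanges their rungs, so $RP$ treats equals equally.

Suppose that $SP^f$ gives agent $i$ the rung $(A,B)$. At her turn, no surviving allocation gives her an object of $A$, and some surviving allocation gives her an object of $B$. With any preference having this rung, she keeps exactly the allocations that give her an object of $B$. So $RP$ is contour invariant.

The three properties depend only on distributions over outcomes. Hence they hold for every rule that is welfare-equivalent to $RP$.

### Rungs and weights

We use the following consequence of connectedness without further mention. If $U\subseteq T$, where $T$ is connected and $U$ is connected or empty, then $U$ can be enlarged to $T$ one object at a time through connected sets.

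A rung $(A,B)$ is **thin** if $B\setminus A$ is a single object, and **thick** otherwise. Each rung of a preference in $\mathcal R_G$ is a rung of some preference in $\mathcal R_G$ whose other rungs are all thin.

List all thin rungs of preferences in $\mathcal R_G$ so that $|B|$ is nondecreasing, and give the $k$-th one **weight** $2^k$. Writing $w$ for weight, we have
$$|B|<|B'|\ \Longrightarrow\ w(A,B)\le \tfrac12\,w(A',B').\tag{1}$$
The weight $w(s)$ of an outcome $s$ is the total weight of its thin rungs. These rungs are distinct, since they specify distinct objects. So $w(s)$ determines the set of thin rungs of $s$.

Write $s_i=(A_i,B_i)$. Efficiency depends only on $s$: it says that no allocation $y$ has $y_i\in B_i$ for all $i$ and $y_i\in A_i$ for some $i$.

**Lemma 1.** *For each efficient outcome $s$, there is $R\in\mathcal R_G^N$ with the following properties.*

*(i) For each $i$, $s_i$ is a rung of $R_i$, and all other rungs of $R_i$ are thin.*

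*(ii) If $s'$ is an outcome at $R$ such that $s_j'=s_j$ whenever $s_j$ is thick, then $w(s')\ge w(s)$.*

To prove the lemma, we construct dual prices, as in the linear assignment problem.

Let $x$ be an allocation with outcome $s$. Call agent $i$ thin or thick according to $s_i$. Draw an arrow from each $x_j$ to each object of $B_j$. A set of objects is **closed** if no arrow leaves it.

If $i$ is thin, every arrow from $x_i$ to another object leads into $A_i$. Trading along a cycle that contains such an arrow would be a Pareto improvement. Hence
$$\text{if $i$ is thin, }\{x_i\}\text{ is a strongly connected component of the arrow graph.}\tag{2}$$

A **ranking** of a connected set $T$ is a sequence of thin rungs $(\emptyset,U_1),(U_1,U_2),\dots,(U_{|T|-1},T)$. Given prices $p$, the **net weight** of a thin rung $(A,A\cup\{o\})$ is its weight minus $p(o)$.

**Claim 4.** *For each nonempty, closed, and connected set $T$, there are prices $p:T\to\mathbb R$ such that:*

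*(a) if an arrow goes from $o\in T$ to $o'$, then $p(o)\ge p(o')$;*

*(b) no price exceeds the largest weight of a thin rung $(A,B)$ with $B\subseteq T$;*

*(c) some ranking of $T$ has only nonnegative net weights;*

*(d) for each thin agent $i$ with $x_i\in T$, the net weight of $s_i$ is nonpositive, and $s_i$ has the smallest net weight in some ranking of $T$ that contains it.*

*Proof.* We use induction on $|T|$. Choose a strongly connected component $D\subseteq T$ of the arrow graph that receives no arrow from $T\setminus D$. Let $\mathcal C$ be the set of connected components of $T\setminus D$ in $G$. If $T=D$, let $\mathcal C=\{\emptyset\}$; the empty set has no prices and has the empty ranking.

Each $C\in\mathcal C$ is closed. Indeed, if $x_j\in C$, then $B_j$ is a connected subset of $T\setminus D$ containing $x_j$. Let $p_C$ be the prices on $C$ given by the induction hypothesis.

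Since $T$ is connected, we can choose $d_C\in D$ such that $C\cup\{d_C\}$ is connected. Let $e_C$ be the rung $(C,C\cup\{d_C\})$. By (b) for $C$ and (1),
$$p_C(o)\le\tfrac12\,w(e_C)\quad\text{for each }o\in C.\tag{3}$$
Let $M=\max_{C\in\mathcal C}w(e_C)$, and define
$$p(o)=\begin{cases}M&\text{if }o\in D,\\ p_C(o)+M-w(e_C)&\text{if }o\in C.\end{cases}$$
By (3), no price exceeds $M$. This gives (b), and gives (a) for arrows starting in $D$. Arrows starting in $C$ stay in $C$, so (a) holds for them by induction.

Any ranking of $C$ can be *extended* to a ranking of $T$ by appending $e_C$ and then continuing arbitrarily. In such an extension:

- each rung before $e_C$ has net weight equal to its net weight under $p_C$ plus $w(e_C)-M$;
- the rung $e_C$ has net weight $w(e_C)-M\le0$;
- each later rung has net weight at least $w(e_C)-M$, by (1) and $p\le M$.

To obtain (c), choose $C$ with $w(e_C)=M$ and extend the ranking given by (c) for $C$. To obtain (d) for a thin agent $i$ with $x_i\in C$, extend the ranking given by (d) for $C$.

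It remains to prove (d) for a thin agent $i$ with $x_i\in D$. By (2), $D=\{x_i\}$. The set $A_i\subseteq T\setminus D$ is connected or empty, so it is contained in some $C\in\mathcal C$.

*Case 1: $A_i=C$.* Then $s_i=e_C$. Extend the ranking given by (c) for $C$. All net weights in the extension are at least $w(e_C)-M$, which is the net weight of $s_i$ and is nonpositive.

*Case 2: $A_i\subsetneq C$.* By (1), the net weight of $s_i$ satisfies
$$w(s_i)-M\le\tfrac12\,w(e_C)-M\le 0.$$
Take any ranking of $T$ containing $s_i$. Each rung after $s_i$ has larger weight, and its price is at most $M$, so its net weight is larger. Each rung before $s_i$ adds an object $o\in C$. By (3), its net weight is at least
$$-p(o)=w(e_C)-p_C(o)-M\ge\tfrac12\,w(e_C)-M.$$
So $s_i$ has the smallest net weight in this ranking. ∎

*Proof of Lemma 1.* Apply Claim 4 to $T=O$. For each thin agent $i$, let $R_i$ be the strict preference given by the ranking in (d). For each thick agent $j$, let $R_j\in\mathcal R_G$ have $s_j$ as its only thick rung. Then (i) holds.

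Let $s'$ be as in (ii), and let $y$ be an allocation with outcome $s'$. For each thin agent $i$, (d) gives
$$w(s_i')-p(y_i)\ge w(s_i)-p(x_i).$$
For each thick agent $j$, we have $y_j\in B_j$, so (a) gives $-p(y_j)\ge-p(x_j)$. Add these inequalities over all agents. The prices cancel, because $x$ and $y$ each use every object once. Thus $w(s')\ge w(s)$. ∎

### Uniqueness

Consider a probabilistic rule with the three properties. For each outcome $s$, let
$$\delta(s)=q(s\mid R)-q^{RP}(s\mid R),$$
where $R$ is any profile at which $s$ is an outcome. By contour invariance, $\delta(s)$ does not depend on the choice of $R$. If $\delta(s)\ne0$, then $s$ is efficient. Since probabilities sum to one, for each profile $R$,
$$\sum_{s\text{ an outcome at }R}\delta(s)=0.\tag{4}$$

**Fact 2.** *If two rungs of an outcome are rungs of a common preference in the domain, exchanging them between their holders does not change $\delta$.*

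To see this, give both holders that preference and apply equal treatment of equals.

Suppose that $\delta$ is not identically zero. Among the outcomes with $\delta\neq0$, consider those with the fewest thick rungs. Among these, choose $s$ of maximal weight. Let $R$ be given by Lemma 1, and let $s'$ be any outcome at $R$ with $\delta(s')\ne0$.

By (i), the only thick rung that agent $j$ can have in $s'$ is $s_j$. By the choice of $s$, all thick agents must therefore keep their rungs. By (ii) and the maximality of $w(s)$, we have $w(s')=w(s)$. So $s'$ is obtained from $s$ by permuting the thin rungs among the thin agents.

Let $(\sigma_1,\dots,\sigma_r)$ be a cycle of this permutation, so that the agent who holds $\sigma_l$ in $s$ holds $\sigma_{l+1}$ in $s'$, with indices modulo $r$. Both of these are rungs of her preference. The cycle is a product of the transpositions $(\sigma_l\ \sigma_{l+1})$ for $l<r$. By Fact 2, each of these transpositions preserves $\delta$, whoever holds the two rungs. Hence $\delta(s')=\delta(s)$.

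All nonzero terms in (4) are therefore equal to $\delta(s)$, and there is at least one such term. This is a contradiction.

On the strict subdomain there are no thick rungs, and every preference used above can be taken to be strict. So the same proof applies. ∎

## Appendix C. Proof of Corollary 2

Efficient, individually rational, and strategy-proof extensions of TTC are known (Alcalde-Unzu and Molis, 2011; Jaramillo and Manjunath, 2012). We describe one for which contour invariance is easy to check. It points according to a common priority, as in Saban and Sethuraman (2013), and postpones the choice among tied objects, as in Kawase (2026).

**The rule.** At each stage some agents are **settled**; initially none is. Each settled agent $j$ has a **claim** $B_j\subseteq O$ and holds an object in it. Each unsettled agent holds her endowment. Draw arrows from the holding of each settled agent to all objects in her claim.

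Let $c(o)$ be the smallest endowment of an unsettled agent that can be reached from $o$ by zero or more arrows. If there is none, set $c(o)=\infty$ and call $o$ **blocked**. The function $c$ weakly increases along arrows.

Each unsettled agent $i$ takes $B_i$ to be her smallest upper contour set containing an unblocked object. She points to the owner of $e_i=\min_{o\in B_i}c(o)$. There is a cycle of pointing agents, which we *execute* as follows.

For each member $i$, choose a simple path from an object of $B_i$ to $e_i$. All objects on it have $c=e_i$, so the paths of different members are disjoint. Agent $i$ takes the first object on her path, and each settled holder on the path moves to the next object. The members become settled, with claims $B_i$.

Repeat until everyone is settled. Choose cycles and paths by a fixed convention based on the numbers of the objects, so that the rule is anonymous.

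**Claim 5.** *The final claims do not depend on the choice of cycles and paths.*

*Proof.* No arrow leaves a set $Z$ exactly when $|Z|$ equals the number of claims contained in $Z$ plus the number of unsettled agents' endowments in $Z$. This condition does not involve the holdings of settled agents. The set $\{o:c(o)\ge e\}$ is the largest such $Z$ containing no unsettled agent's endowment below $e$. So $c$ depends only on who is settled and on their claims.

After a cycle is executed, the old function $c$ still weakly increases along all arrows. Hence no value of $c$ falls. If $c(o)$ is finite and its owner is outside the cycle, the paths from $o$ to $c(o)$ are untouched, so $c(o)$ is unchanged.

Every other cycle therefore remains a cycle, with the same sets $B_i$. Thus the executions of any two available cycles commute. Induction on the number of unsettled agents completes the proof. ∎

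**Efficiency and individual rationality.** Let $Z$ be the set of blocked objects just before agent $i$ is settled. It contains every object that she prefers to her worst object in $B_i$. Exactly $|Z|$ previously settled agents have claims contained in $Z$.

So any allocation that respects all claims gives $i$ an object outside $Z$, and hence an object in the lowest indifference class of $B_i$. An allocation that all agents find at least as good as the final one respects all claims, so it makes nobody better off. This gives efficiency. Individual rationality holds because $\omega_i\notin Z$.

**Strategy-proofness and contour invariance.** Fix agent $i$. By Claim 5, we may first execute cycles not containing her for as long as possible. This phase does not depend on her report. Let $Z$ be the blocked set at its end.

Whatever she reports, she now belongs to a cycle and receives an object outside $Z$. By reporting truthfully, she receives a best object outside $Z$. This gives strategy-proofness. Any report that contains her final rung produces the same claim, and hence the same final claims for everyone. This gives contour invariance.

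By Ma (1994), the rule coincides with TTC at strict profiles. Corollary 1 now applies. ∎

## Appendix D. An example proving Theorem 3

All preferences in this appendix are strict and single-peaked, and an agent's *peak* is her most preferred object. "Agent $k$" means the owner of object $k$, so all rules defined here are anonymous. First let $n=8$.

**An auxiliary rule $\varphi$.** If agent 1's peak is 7 and agent 7's peak is 1, these two agents exchange their endowments, and the crawler is applied to the other six agents and objects. Otherwise, TTC is applied.

This rule is efficient and individually rational. It is also strategy-proof: agents 1 and 7 always receive what TTC gives them, and nobody else can affect which case applies.

From random endowments, $\varphi$ is $RP$. To see this, condition on the identities of the owners of objects 1 and 7. If they trigger the first case, they also trade with each other under TTC. The other six endowments are uniformly distributed, and on the reduced problem the crawler and TTC induce the same lottery, by Theorem 1 and Corollary 2. So $\varphi$ and TTC are the same from random endowments.

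**The rule $\psi$.** Let $Q$ be the set of profiles at which:

- agents 6, 7, and 8 have peak 1;
- agent 2 has peak 7 and agent 5 has peak 8;
- agents 1 and 4 have peaks in $\{7,8\}$;
- agent 3 prefers 8 to 6, and so has her peak in $\{7,8\}$.

We compute $\varphi$ on $Q$. If agent 1's peak is 8, TTC executes the exchanges $1\leftrightarrow8$, $2\leftrightarrow7$, and $3\leftrightarrow6$. Agents 4 and 5 then keep their endowments.

If agent 1's peak is 7, she trades with agent 7. In the crawler, agent 6 takes object 2, and then agent 8 takes object 3. Agents 2, 3, 4, 5 now hold objects 4, 5, 6, 8. This assignment is efficient among them, so by Fact 1 they keep these objects.

Let $\psi=\varphi$ outside $Q$. On $Q$, define $\psi$ as follows.

| Peak of agent 1 | $\varphi$ | $\psi$ | Assignments exchanged |
|---|---|---|---|
| 8 | $(8,7,6,4,5,3,2,1)$ | $(6,7,8,4,5,3,2,1)$ | agents 1 and 3 |
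| 7 | $(7,4,5,6,8,2,1,3)$ | $(6,4,5,7,8,2,1,3)$ | agents 1 and 4 |

**Efficiency and individual rationality.** The two new allocations are selected by the sequential priority rules with orders $(2,3,1,5,4,8,7,6)$ and $(5,4,1,3,2,7,6,8)$, respectively. So they are efficient. Each agent whose assignment changes receives an object at least as good as object 6, which she prefers to her endowment.

**Strategy-proofness.** Only agents 1, 3, and 4 ever receive different objects under $\varphi$ and $\psi$. Let $i$ be one of them, and fix the other reports so that some report of $i$ leads into $Q$. For all other choices of those reports, the two rules agree.

Let $S$ be the set of objects that $i$ can obtain under $\varphi$. Since $\varphi$ is strategy-proof, it gives her the best object of $S$ according to her report. It suffices to find a set $S'$ that plays the same role for $\psi$.

- *Agent 1.* She obtains 6 under $\varphi$ by reporting peak 6, so $6\in S$. Take $S'=S\setminus\{7,8\}$. If her peak is 7 or 8, her best object in $S'$ is 6. Otherwise she prefers 6 to 7 and 8, so her best objects in $S$ and $S'$ agree.
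- *Agent 3.* If agent 1's peak is 7, take $S'=S$. If it is 8, then $\varphi$ gives agent 3 object 6 throughout $Q$, whether her peak is 7 or 8. So $6\in S$ and $7,8\notin S$. Take $S'=S\cup\{8\}$. Her best object in $S'$ is 8 exactly when she prefers 8 to 6.
- *Agent 4.* If agent 1's peak is 8, take $S'=S$. If it is 7, the same reasoning gives $6\in S$ and $7,8\notin S$. Take $S'=S\cup\{7\}$. Her best object in $S'$ is 7 exactly when her peak is 7 or 8.

In each case, $\psi$ gives the agent her best object in $S'$.

**Failure of the equivalence.** Let three agents have peak 1, two have peak 8, and three have the ranking $7,8,6,5,4,3,2,1$. Let $a$ be one of the last three agents.

Passing from $\varphi$ to $\psi$ takes object 8 away only from agents with peak 8, so $a$ never loses it. She gains it exactly when:

- she owns object 3;
- the two agents with peak 8 own objects 1 and 5;
- the other two agents with peak 7 own objects 2 and 4;
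- the three agents with peak 1 own objects 6, 7, and 8.

There are $2\cdot2\cdot3!=24$ such endowment profiles. So her probability of receiving object 8 under $\psi$ from random endowments exceeds that under $RP$ by $24/8!$.

**More than eight agents.** If each of agents $9,\dots,n$ has her endowment as her peak, let them keep their endowments and apply $\psi$ to the rest. Otherwise, apply TTC. This rule is efficient and individually rational. It is strategy-proof because agents $9,\dots,n$ always receive what TTC gives them, and nobody else can affect which case applies.

Extend the profile above by letting the original eight agents rank $9,\dots,n$ last, in increasing order, and by giving the new agents the distinct peaks $9,\dots,n$. The first case applies exactly when each new agent owns her peak, which has probability $8!/n!$. Outside this event the rule is TTC. Conditional on it, the probability that $a$ receives object 8 is $24/8!$ higher than under TTC. The overall excess over $RP$ is therefore $24/n!$. ∎
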